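\documentclass{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\oc}{\mathcal{O}_C}
\newcommand{\gs}{\mathfrak{S}}
\newcommand{\hs}{\widehat{\mathfrak{S}}}
\newcommand{\gm}{\mathfrak{M}}
\newcommand{\bgm}{\overline{\mathfrak{M}}}
\newcommand{\bth}{\overline{\Theta}}
\newcommand{\HT}{\mathrm{HT}}
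\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\rinf}{\mathrm{inf}}
\newcommand{\ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Filtered Sen theory via $q$-differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorems of Gao--Liu on Breuil--Kisin modules of integral semi-stable representations: integrality of the Sen operator, $1$-degree shrinking on the integral and mod $p$ conjugate filtrations, and $p$-degree shrinking. All of them follow from one divisibility for iterated $q$-differences, which we deduce directly from Kisin's construction. No prisms, stacks or locally analytic vectors are used. As applications, we recover the vanishing and torsion bounds for the integral Hodge filtration, and the theorems of Gee--Kisin and Bhatt--Gee--Kisin on the shape of the mod $p$ Frobenius.
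\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper reproves the \emph{integral filtered Sen theory} of Gao--Liu \cite{GL}, together with its applications. That theory puts an integral Sen operator on the Hodge--Tate reduction of a Breuil--Kisin module and describes how it moves the conjugate filtration; this in turn constrains the Hodge filtration and the Frobenius matrix. The existing treatments rest on prismatic stacks \cite{Bha22, Pha, BGK}, or on locally analytic vectors combined with prismatic crystals \cite{GL}. We show that Kisin's original construction \cite{Kis06} is enough.

We state the structural theorems in \S\ref{ss:intro-sen} and the applications in \S\ref{ss:intro-app}. Our contribution is the proof; Remarks \ref{rem:compare} and \ref{rem:history} say where the statements come from and which ideas are borrowed.

\subsection{Shrinking theorems}\label{ss:intro-sen}

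\begin{notation}\label{nota:intro}
Let $k$ be a perfect field of characteristic $p$, and let $K$ be finite and totally ramified over $K_0=W(k)[1/p]$, with absolute Galois group $G_K$. Fix a uniformizer $\pi$, with Eisenstein polynomial $E\in\gs=W(k)[[u]]$. Let $\varphi$ be the Frobenius of $\gs$ with $\varphi(u)=u^p$.
\begin{enumerate}
\item Let $\star\in\{\emptyset,\log\}$; ``log-crystalline'' means semi-stable. Let $T$ be a $G_K$-stable $\zp$-lattice in a $\star$-crystalline representation $V$ with Hodge--Tate weights $0\le r_1\le\cdots\le r_d$. Write $\gm$ for its Breuil--Kisin module, and $\bgm=\gm/p\gm$.

\item For $M\in\{\gm,\bgm\}$, let $M^*\subset M$ be the $\gs$-span of $\varphi(M)$, and put
\[ M_\HT=M/EM,\qquad M_\dR=M^*/EM^*,\qquad \Fil^nM^*=M^*\cap E^nM. \]
The \emph{Hodge filtration} $\Fil^nM_\dR$ is the image of $\Fil^nM^*$. The increasing \emph{conjugate filtration} $\Fil_nM_\HT$ is the image of $E^{-n}\Fil^nM^*=M\cap E^{-n}M^*$. The two surjections from $\Fil^nM^*$ have kernels $E\Fil^{n-1}M^*$ and $\Fil^{n+1}M^*$, so
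\begin{equation}\label{eq:graded}
\gr^nM_\dR\simeq \Fil^nM^*/(\Fil^{n+1}M^*+E\Fil^{n-1}M^*)\simeq \gr_nM_\HT .
\end{equation}

\item Let $\cO\subset K_0[[u]]$ be the ring of series converging on the open unit disk, and let $\lambda=\prod_{n\ge0}\varphi^n(E/E(0))$. Let $N_\nabla$ be Kisin's operator on $\gm\otimes_\gs\cO$, which lies over $-u\lambda\frac{d}{du}$. Define endomorphisms of $\gm_\HT[1/p]$ by
\[ \theta=\frac{N_\nabla \bmod E}{\pi\lambda'(\pi)},\qquad \Theta=a\theta,\qquad\text{where }
a=\begin{cases}E'(\pi)&\text{if }\star=\emptyset,\\ \pi E'(\pi)&\text{if }\star=\log.\end{cases} \]
\end{enumerate}
\end{notation}

\begin{theorem}[$1$-degree shrinking; {\cite[Theorems 1.2 and 1.5]{GL}}]\label{thm:one}
Let $K$ be arbitrary and $T$ be $\star$-crystalline.
\begin{enumerate}
\item The operator $\theta$ is semi-simple with eigenvalues $r_1,\dots,r_d$, and $\Fil_n\gm_\HT[1/p]$ is the sum of its eigenspaces with eigenvalue $\le n$. After extension of scalars, $-\theta$ is the Sen operator of $V$.
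\item We have $\Theta(\gm_\HT)\subset\gm_\HT$. Hence $\Theta$ induces an operator $\bth$ on $\bgm_\HT$.
\item For every $n\in\Z$,
\[ (\Theta-an)\Fil_n\gm_\HT\subset\Fil_{n-1}\gm_\HT,\qquad (\bth-an)\Fil_n\bgm_\HT\subset\Fil_{n-1}\bgm_\HT. \]
\end{enumerate}
\end{theorem}

Now let $K=K_0$ and $\star=\emptyset$, so that $a=1$ and $E\equiv u \pmod p$. Let $N_n\subset\bgm_\HT$ be the image of $\bgm\cap u^{-n}\varphi(\bgm)$. The space called $N_{n,i}$ in \cite{GL} is our $N_{n-i}$.

\begin{theorem}[$p$-degree shrinking; {\cite[Theorem 1.8]{GL}}]\label{thm:p}
Let $K$ be unramified and $T$ be crystalline. For every $n\in\Z$,
\[ (\bth-n)N_n\subset N_{n-p},\qquad \Fil_n\bgm_\HT=\bigoplus_{i=0}^{p-1}N_{n-i}, \]
and the summand $N_{n-i}$ is the generalized eigenspace of $\bth$ on $\Fil_n\bgm_\HT$ for the eigenvalue $n-i$.
\end{theorem}

\begin{proof}[Idea of proof]
Let $q=[\epsilon]$ and $w=(q-1)/E$ in $\ainf$ (Notation \ref{nota:rings}). For this sketch, suppose that some $\tau\in G_K$ fixes $q$ and sends $u$ to $qu$. We prove that
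\begin{equation}\label{eq:intro-key}
(\tau-1)(\tau-q)\cdots(\tau-q^{i-1})\,\gm\ \subset\ (uw)^i\,\gm\otimes_\gs\ainf
\end{equation}
for crystalline $T$, with $w^i$ in place of $(uw)^i$ for semi-stable $T$. The reason is that Kisin's construction expresses elements of $\gm$ as functions of $u$ with Galois invariant coefficients, and the operator in \eqref{eq:intro-key} multiplies $u^m$ by $\prod_{j<i}(q^m-q^j)$. This product is divisible by $(q-1)^i$, which accounts for $w^i$. It is zero for $m<i$, which accounts for $u^i$.

Theorem \ref{thm:one} needs only $i=1$: modulo $E$ the action of $\tau$ is an explicit matrix, and $\Theta$ is a multiple of its logarithm. For Theorem \ref{thm:p}, we have $uw=\epsilon-1$ modulo $p$, and \eqref{eq:intro-key} shows that $(\tau^{p^s}-1)/(\epsilon^{p^s}-1)$ is integral for every $s$. As $s\to\infty$, these difference quotients converge to $u\frac{d}{du}$, taken for the connection that kills the image of Frobenius. Its eigenspaces define a $\Z/p$-grading of $\bgm$, and $p$-degree shrinking is $1$-degree shrinking read in a single degree.
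\end{proof}

\begin{remark}\label{rem:compare}
Here is how the argument relates to earlier ones.
\begin{enumerate}
\item For crystalline $T$, $1$-degree shrinking was first obtained from $F$-gauges by Bhatt--Lurie \cite{Bha22} for unramified $K$; Pham \cite{Pha} carries out that construction for any $K$. Gao--Liu identify $N_\nabla$ with a multiple of $\log\tau$ through locally analytic vectors and Sen theory over the Kummer tower, and then bound every $(\tau-1)^i$. We keep their ideas of taking a logarithm and of intersecting two inclusions over $\ainf$. Our logarithm, however, is that of a diagonalizable matrix, and its value is checked on eigenvectors.

\item The main saving is in Theorem \ref{thm:p}. Its proof in \cite[\S\S10--14]{GL} uses the prismatic $F$-crystal of $T$ \cite{BS23}, the structure of Hodge--Tate crystals, a Galois stable subring of $\ainf$ built from a log-prismatic coproduct, and a comparison of sub-filtrations. All of this is replaced by \eqref{eq:intro-key} and a limit. We neither use nor reprove the auxiliary lifts of the Sen operator constructed there.

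\item The case $i=1$ of \eqref{eq:intro-key} is well known, cf.\ \cite{GLS14, Gao23}. Divisibility of $(\tau-1)^i$ by $uw^i$ is in \cite[\S20]{Bar} and \cite[\S3]{GL}. Our new ingredient is to use instead the product in \eqref{eq:intro-key}, which is the numerator of Jackson's classical iterated $q$-derivative and gains the full power $u^i$. The two divisibility tests in Lemma \ref{lem:tests} are variants of those used by Liu \cite{Liu10}, \cite[Lemma 3.2.2]{Liu13}. The case $s=0$ of Proposition \ref{prop:quotients} is essentially an observation of Min and Wang recorded in \cite[\S10]{GL}.
\end{enumerate}
\end{remark}

\subsection{Applications: graded pieces and the Frobenius matrix}\label{ss:intro-app}
Put
\[ \alpha(n)=\#\{j: r_j\le n,\ r_j\equiv n \bmod p\}\le d. \]

\begin{theorem}[{\cite[Theorem 1.11 and \S7]{GL}}]\label{thm:torsion}
Let $K$ be unramified and $T$ be crystalline.
\begin{enumerate}
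\item The $W(k)$-module $\gr^n\gm_\dR$ is generated by $\alpha(n)$ elements. It vanishes unless $n\le r_d$ and $n=r_j+mp$ for some $j$ and some $m\ge0$. Its torsion submodule is generated by $\alpha(n-p)$ elements, is zero unless $0\le n<r_d$, and in that range is killed by $n!$, hence by $(r_d-1)!$.
\item \emph{(Gee--Kisin.)} The jumps $b_1\le\dots\le b_d$ of $\Fil^\bullet\bgm_\dR$, counted with multiplicity, lie in $[0,r_d]$. The multisets $\{b_j\}$ and $\{r_j\}$ agree modulo $p$. In particular, $\gr^n\bgm_\dR=0$ unless $n\in[0,r_d]$ is congruent to some $r_j$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bhatt--Gee--Kisin; {\cite[Theorem 1.14]{GL}}]\label{thm:shape}
Let $K$ be unramified and $T$ be crystalline. In any basis of $\bgm$, the matrix of $\varphi$ can be written as
\[ X\cdot\diag(u^{b_1},\dots,u^{b_d})\cdot Y,\qquad X\in\GL_d(k[[u]]),\quad Y\in\GL_d(k[[u^p]]). \]
In a suitable basis one can take $Y=1$.
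\end{theorem}

\begin{remark}\label{rem:history}
For weights in $[0,p]$ these results go back to Gee--Liu--Savitt \cite{GLS14}. Gee and Kisin announced Theorem \ref{thm:torsion}(2) in 2023; see \cite{BGK}. The vanishing in Theorem \ref{thm:torsion}(1) is also proved in \cite{Liu24, Pha}, and the torsion bounds are due to Gao--Liu. Our deduction of Theorem \ref{thm:torsion} is a condensed form of the eigenvalue arguments of \cite{GL, Pha}; the same torsion is studied through $1$-degree shrinking in \cite{Min}.

A $\Z/p$-grading is the same as an action of $\mu_p$, so Proposition \ref{prop:grading}(1) is the $\mu_p$-equivariance of $\bgm$ discovered by Bhatt--Gee--Kisin \cite{BGK}, who prove it with prismatic stacks. They also lift this equivariant structure to characteristic zero, which we do not attempt.
\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:q} we recall Kisin's construction and prove \eqref{eq:intro-key}. Theorem \ref{thm:one} is proved in \S\ref{sec:one}, Theorem \ref{thm:p} in \S\ref{sec:p}, and the applications in \S\ref{sec:app}. The outside results that we use are listed in Notation \ref{nota:rings} and Theorem \ref{thm:kisin}.

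\subsection{Notations and conventions}

\begin{notation}\label{nota:rings}
Let $C$ be the completion of $\overline K$, with $v_p(p)=1$. Let $\ainf=W(\oc^\flat)$, and write $\vartheta$ for Fontaine's maps $\ainf\to\oc$ and $\bdr^+\to C$. Choose compatible roots $\pi^\flat=(\pi^{1/p^n})_n$ and compatible primitive roots of unity $\epsilon=(\zeta_{p^n})_n$. Embed $\gs$ in $\ainf$ by $u\mapsto[\pi^\flat]$, and put
\[ q=[\epsilon],\qquad \mu=q-1,\qquad w=\mu/E,\qquad
w_\star=\begin{cases}uw&\text{if }\star=\emptyset,\\ w&\text{if }\star=\log.\end{cases} \]
For an $\gs$-module $M$, write $M_\rinf=M\otimes_\gs\ainf$. We use the following standard facts.
\begin{enumerate}
\item Both $E$ and $\mu/\varphi^{-1}(\mu)$ generate $\ker\vartheta\subset\ainf$, so $w$ is a unit multiple of $\varphi^{-1}(\mu)$. Hence $v_p(\vartheta(w))=1/(p-1)$, and $\varphi^n(w)$ is a uniformizer of $\bdr^+$ for $n\ge1$.
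\item An element $f\in\ainf$ is divisible by $\mu$ if $\vartheta(\varphi^n(f))=0$ for all $n\ge0$ \cite[Proposition 5.1.3]{Fon94}. Equivalently, $f$ is divisible by $w$ if this holds for all $n\ge1$.
\item The map $\gs\to\ainf$ is flat \cite[Lemma 4.30]{BMS18}. So is the map from $\gs$ to $\hs=K[[u-\pi]]\subset\bdr^+$, its completed localization at $(E)$.
\item The ring $\mathbf B^+_\cris$ contains $\cO$, and $\varphi(\lambda)$ is a unit in it. So the $G_K$-stable ring $B=\mathbf B^+_\cris[1/E]\subset\bdr$ contains $\cO[1/\lambda]$.
\end{enumerate}
\end{notation}

\begin{convention}
Functors are covariant. The Hodge--Tate weights are the filtration jumps of $D_\dR(V)=(V\otimes\bdr)^{G_K}$; thus $\zp(-1)$ has Hodge--Tate weight $1$ and Sen weight $-1$. The prime $p$ and the uniformizer $\pi$ are arbitrary; no special choice is needed when $p=2$.
\end{convention}

\section{Breuil--Kisin modules and \texorpdfstring{$q$}{q}-differences}\label{sec:q}

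In this section we prove the divisibility on which the rest of the paper depends.

\subsection{Review of Kisin's construction}
Fix a $K$-basis $v_1,\dots,v_d$ of $D_\dR(V)$ such that $\Fil^nD_\dR(V)$ is spanned by the $v_j$ with $r_j\ge n$.

\begin{theorem}[Kisin]\label{thm:kisin}
The module $\gm$ is a $\varphi$-stable free $\gs$-submodule of $T\otimes_{\zp}\ainf$ of rank $d$. The following hold inside $V\otimes\bdr$.
\begin{enumerate}
\item We have $E^{r_d}\gm\subset\gm^*$ and $\gm_\rinf[1/w]=T\otimes_{\zp}\ainf[1/w]$.
\item We have
\[ \gm^*\otimes_\gs\hs=\bigoplus_j\hs\, v_j,\qquad \gm\otimes_\gs\hs=\bigoplus_j\hs\, E^{-r_j}v_j, \]
and $N_\nabla$ is given by $\sum f_jv_j\mapsto-u\lambda\sum \frac{df_j}{du}v_j$.
\item If $V$ is crystalline, then $\gm\otimes_\gs\cO[1/\lambda]=D_\cris(V)\otimes_{K_0}\cO[1/\lambda]$.
\end{enumerate}
\end{theorem}

This is the construction of $\gm$ and $N_\nabla$ in \cite{Kis06}, written covariantly. There $\gm\otimes\cO$ is defined as a modification of $(D_{\mathrm{st}}(V)\otimes\cO[\log u])^{N=0}$ along the zeros of $\lambda$, so its Frobenius pullback is not modified at $u=\pi$. This definition and \cite[Lemmas 1.2.1 and 1.2.2]{Kis06} give (2), (3) and the height bound. The resulting inclusion into $V\otimes\mathbf B_{\mathrm{st}}$ is the one used in \cite[Proposition 2.1.5]{Kis06} to identify the Galois representation attached to $\gm$. For the equality after inverting $w$, see \cite[Proposition 3.1.3]{Liu10} or \cite[Lemma 4.26]{BMS18}. We do not assume any bound on the Galois action, or even that $\gm_\rinf$ is $G_K$-stable.

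By (1), the determinant of a matrix of $\varphi$ divides a power of $E$. So for $M\in\{\gm,\bgm\}$, the map $\varphi$ takes a basis of $M$ to a basis of $M^*$. Also by (1),
\begin{equation}\label{eq:range}
\Fil_{-1}M_\HT=0,\quad \Fil_{r_d}M_\HT=M_\HT,\quad \Fil^0M_\dR=M_\dR,\quad \Fil^{r_d+1}M_\dR=0.
\end{equation}

\subsection{Divisibility of \texorpdfstring{$q$}{q}-differences}

\begin{lemma}\label{lem:tests}
Let $i\ge0$.
\begin{enumerate}
\item If $f\in\ainf[1/w]$ and $\varphi^n(f)\in E^i\bdr^+$ for all $n\ge1$, then $f\in w^i\ainf$.
\item We have $\ainf\cap u^iB=u^i\ainf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f=w^mg$ with $m\in\Z$ and $g\in\ainf$. If $m<i$, then $\vartheta(\varphi^n(g))=0$ for all $n\ge1$, because $\varphi^n(w)$ is a uniformizer of $\bdr^+$. So $w$ divides $g$, and we can increase $m$.

(2) An element $\sum p^n[f_n]$ lies in $u^i\ainf$ exactly when $(\pi^\flat)^i$ divides every $f_n$. Hence $R=\ainf/u^i$ is $p$-torsion-free, and $p$-adically separated and complete. Since $E\in(u,p)$, we have $E^m\in p^{m-i}R$ for all $m$, so all the $E^m/m!$ lie in $p^{-i}R$. The projection $\ainf\to R$ therefore extends by continuity to a ring map $\mathbf A_\cris\to R[1/p]$. The image of $E$ is a unit, being $E(0)$ plus a nilpotent element, so the map extends to $B$. It kills $u^iB$, and its kernel on $\ainf$ is $u^i\ainf$.
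\end{proof}

\begin{construction}\label{cons:P}
The polynomials $X^{p^n}-\pi$ are irreducible over $K$. So for each integer $l\ge0$ we can choose $\tau_l\in G_K$ with $\tau_l(u)=q^lu$; we take $\tau_0=1$. For a polynomial $P=\sum c_lZ^l\in\ainf[Z]$, define
\[ P(\tau)=\sum_l c_l\tau_l, \]
a $K$-linear operator on $\bdr$ and on $V\otimes\bdr$. It depends linearly on $P$, and
\begin{equation}\label{eq:monomial}
P(\tau)(u^m)=P(q^m)\,u^m\qquad(m\ge0).
\end{equation}
We never compose these operators, so no relation among the $\tau_l$ is required. Put
\[ P_i=(Z-1)(Z-q)\cdots(Z-q^{i-1}),\qquad P_0=1. \]
\end{construction}

\begin{prop}\label{prop:key}
For all $i\ge0$ we have $P_i(\tau)(\gm)\subset w_\star^i\,\gm_\rinf$. In particular, $\tau_l(\gm_\rinf)\subset\gm_\rinf$ for all $l$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be a basis of $\gm$, and let $x\in\gm$. Since $T$ is $G_K$-stable, Theorem \ref{thm:kisin}(1) gives
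\[ P_i(\tau)x=\sum_j f_je_j,\qquad f_j\in\ainf[1/w]. \]

\emph{Divisibility by $w^i$.} Apply $\varphi^n$ with $n\ge1$. We get
\begin{equation}\label{eq:twist}
\sum_j\varphi^n(f_j)\,\varphi^n(e_j)=P(\tau)\,\varphi^n(x),\qquad\text{where } P=\prod_{h=0}^{i-1}(Z-q^{hp^n}).
\end{equation}
If $A$ is the matrix of $\varphi$, then $(\varphi^n(e_j))_j=(\varphi(e_j))_j\cdot\varphi(A)\cdots\varphi^{n-1}(A)$. For $m\ge1$ the matrix $\varphi^m(A)$ is invertible over $\hs$, since $\varphi^m(E)$ does not vanish at $\pi$. So the $\varphi^n(e_j)$ form a basis of $\gm^*\otimes\hs=\bigoplus\hs v_j$, and this module contains $\varphi^n(x)$.

Each $P(q^m)$ is divisible by $\mu^i$, hence by $E^i$. By \eqref{eq:monomial}, $P(\tau)$ maps $K[u]$ into the $G_K$-stable ideal $E^i\bdr^+$; it therefore maps $\hs=K[u]+E^i\hs$ into that ideal. The $v_j$ are Galois invariant, so \eqref{eq:twist} lies in $\bigoplus E^i\bdr^+v_j=\bigoplus E^i\bdr^+\varphi^n(e_j)$. Thus
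\begin{equation}\label{eq:vanishing}
\varphi^n(f_j)\in E^i\bdr^+\quad\text{for all } n\ge1,
\end{equation}
and $f_j\in w^i\ainf$ by Lemma \ref{lem:tests}(1). This settles the case $\star=\log$.

\emph{Divisibility by $u^i$.} Let $T$ be crystalline. As $\lambda(0)=1$, every element of $\cO[1/\lambda]$ is a polynomial of degree $<i$ over $K_0$ plus an element of $u^iB$. The operator $P_i(\tau)$ kills such polynomials by \eqref{eq:monomial}, and it preserves $u^iB$. Expanding $x$ in a basis of $D_\cris(V)$ by Theorem \ref{thm:kisin}(3), we find
\[ P_i(\tau)x\in D_\cris(V)\otimes_{K_0}u^iB=\gm\otimes_\gs u^iB. \]
So $f_j\in u^i\ainf$ by Lemma \ref{lem:tests}(2). Since $u$ is a unit in $\bdr^+$, the element $f_j/u^i\in\ainf$ still satisfies \eqref{eq:vanishing}. Hence it is divisible by $w^i$.

The last assertion follows because $Z^l$ is an $\ainf$-linear combination of the monic polynomials $P_0,\dots,P_l$.
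\end{proof}

\section{\texorpdfstring{$1$}{1}-degree shrinking}\label{sec:one}

In this section we prove Theorem \ref{thm:one}. A bar over an element denotes its class modulo $E$.

\subsection{The rational case}

\begin{proof}[Proof of Theorem \ref{thm:one}(1)]
By Theorem \ref{thm:kisin}(2), the classes $x_j$ of the $E^{-r_j}v_j$ form a basis of $\gm_\HT[1/p]$, and
\[ N_\nabla(E^{-r_j}v_j)=r_j\cdot u\frac{\lambda}{E}E'\cdot E^{-r_j}v_j. \]
The middle factor takes the value $\pi\lambda'(\pi)$ at $u=\pi$, so $\theta x_j=r_jx_j$. Flat base change commutes with finite intersections, so $(\gm\cap E^{-n}\gm^*)\otimes\hs=\bigoplus\hs E^{-\min(n,r_j)}v_j$. Therefore
\begin{equation}\label{eq:rational}
\Fil_n\gm_\HT[1/p]=\bigoplus_{r_j\le n}Kx_j .
\end{equation}
Finally, $\gm_\HT\otimes_{\ok}C=V\otimes C$ by Theorem \ref{thm:kisin}(1). With $t=\log q$, the line $Cx_j$ is spanned by the class of $t^{-r_j}v_j$, on which $G_K$ acts by the $(-r_j)$-th power of the cyclotomic character. So the Sen operator acts on this line by $-r_j$.
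\end{proof}

\begin{notation}
Put $\omega=\vartheta(w_\star)$ and $c=a\omega=\pi E'(\pi)\vartheta(w)$. Then $v_p(\omega)\ge\frac1{p-1}$ and $v_p(c)>\frac1{p-1}$. For $z\in C^\times$ and $n\in\Z$, let $z^{n-\theta}$ be the $C$-linear operator on $\gm_\HT\otimes_{\ok}C$ with $x_j\mapsto z^{n-r_j}x_j$.
\end{notation}

\begin{lemma}\label{lem:orbit}
We have $\vartheta(\tau_l(E)/E)=1+lc$. For $x\in\gm$, the class of $\tau_l(x)$ in $\gm_\rinf/E=\gm_\HT\otimes_{\ok}\oc$ is $(1+lc)^{-\theta}\bar x$.
\end{lemma}

\begin{proof}
The first claim follows from $E(q^lu)\equiv E+lu\mu E' \pmod{\mu^2}$. For the second, write $x=\sum g_jE^{-r_j}v_j$ with $g_j\in\hs$. Then use that $\tau_l$ fixes $v_j$, and that $\vartheta(\tau_l(g_j))=\vartheta(g_j)\in K$.
\end{proof}

\subsection{The integral and mod \texorpdfstring{$p$}{p} cases}

\begin{proof}[Proof of Theorem \ref{thm:one}(2) and (3)]
By \eqref{eq:range} we may assume $n\ge0$. For $x\in\gm$, put
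\[ \delta_n(x)=\frac{(\tau_1(E)/E)^n\,\tau_1(x)-x}{w_\star},\qquad\text{so that}\quad E^n\delta_n(x)=\delta_0(E^nx). \]
For $f\in\gs$ we have $\tau_1(f)-f\in u\mu\ainf\subset Ew_\star\ainf$. In particular $\tau_1(E)/E\equiv1\pmod{w_\star}$. So Proposition \ref{prop:key} with $i=1$ shows that $\delta_n$ is an additive map $\gm\to\gm_\rinf$. By Lemma \ref{lem:orbit}, it is given modulo $E$ by the $C$-linear operator
\[ U_n=\frac{(1+c)^{n-\theta}-1}{\omega}, \]
which therefore preserves $\gm_\HT\otimes\oc$. Computing $\log(1+\omega U_n)$ on each $x_j$, we obtain
\begin{equation}\label{eq:log}
\Theta-an=\frac{c}{\log(1+c)}\sum_{m\ge1}(-1)^m\frac{\omega^{m-1}}{m}\,U_n^m .
\end{equation}
Here $c/\log(1+c)$ is a unit, since $v_p(c)>\frac1{p-1}$. The coefficients $\omega^{m-1}/m$ tend to $0$, and they lie in $\oc$ since $v_p(m)\le\frac{m-1}{p-1}$. So $\Theta$ preserves $\gm_\HT\otimes\oc$. As $\Theta$ is defined over $K$, this proves (2).

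For (3), take $f\in\gs$ and $y\in\gm$. Then
\[ (\tau_1-1)(f\varphi(y))=(\tau_1(f)-f)\,\varphi(y)+\tau_1(f)\,\varphi(w_\star)\,\varphi(\delta_0(y)). \]
Both $\tau_1(f)-f$ and $\varphi(w_\star)$ are divisible by $Ew_\star$, so $\delta_0(\gm^*)\subset E\gm^*_\rinf$.

Now let $M$ be $\gm$ or $\bgm$. The $\delta_n$ induce maps $M\to M_\rinf$, and $\delta_0(M^*)\subset EM^*_\rinf$ because $M^*$ is the image of $\gm^*$. If $x\in M\cap E^{-n}M^*$, then $E^n\delta_n(x)=\delta_0(E^nx)\in EM^*_\rinf$. By flatness of $\gs\to\ainf$,
\[ \delta_n(x)\in M_\rinf\cap E^{1-n}M^*_\rinf=(M\cap E^{1-n}M^*)\otimes_\gs\ainf . \]
Reducing modulo $E$, we see that $U_n$ maps $\Fil_nM_\HT\otimes_{\ok}\oc$ into its $p$-adically complete submodule $\Fil_{n-1}M_\HT\otimes_{\ok}\oc$. Hence so does every positive power of $U_n$, and so does $\Theta-an$ by \eqref{eq:log}. Faithful flatness of $\ok\to\oc$ gives (3).
\end{proof}

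\section{\texorpdfstring{$p$}{p}-degree shrinking}\label{sec:p}

In this section $K$ is unramified and $\star=\emptyset$. Thus $\Theta=\theta$, and $c=\vartheta(uw)$ has valuation $1+\frac1{p-1}$. Put $\eta=\epsilon-1\in\oc^\flat$. Since $E\equiv u\pmod p$, \emph{the reduction of $uw$ modulo $p$ is $\eta$}; in particular $\epsilon\equiv1\pmod u$.

Each $\tau_l$ acts semi-linearly on $\bgm_\rinf=\bgm\otimes_{k[[u]]}\oc^\flat$, commuting with $\varphi$. Hence it acts on the finite dimensional $C^\flat$-vector space $\bgm_\rinf[1/u]$, where we define
\[ \partial_s=\frac{\tau_{p^s}-1}{\eta^{p^s}}\qquad(s\ge0). \]

\subsection{Difference quotients modulo \texorpdfstring{$p$}{p}}

\begin{prop}\label{prop:quotients}
For $x\in\bgm$ we have $\partial_s(x)\in\bgm_\rinf$, and its class in $\bgm_\rinf/u=\bgm_\HT\otimes_k\oc/p$ is $-\bth^{p^s}\bar x$.
\end{prop}

\begin{proof}
Write $(Y)_i=Y(Y-1)\cdots(Y-i+1)$. Lift $x$ to $\gm$, and put $y_i=(uw)^{-i}P_i(\tau)x$, which lies in $\gm_\rinf$ by Proposition \ref{prop:key}. We claim that
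\begin{equation}\label{eq:falling}
\bar y_i\equiv(-\Theta)_i\,\bar x\pmod p\qquad\text{in }\gm_\HT\otimes\oc .
\end{equation}
Let $\oc\langle z\rangle$ be the $p$-adic completion of $\oc[z]$, and let $L\colon\oc\langle z\rangle\to\gm_\HT\otimes\oc$ be the $\oc$-linear map with $L(z^m)=(-\Theta)_m\bar x$. Since $v_p(c^{m-1}/m!)\ge m-1$, the series $(e^{cz}-1)/c$ lies in $\oc\langle z\rangle$ and is congruent to $z$ modulo $p$. The binomial series gives $L(e^{lcz})=(1+lc)^{-\theta}\bar x$. As $P_i\equiv(Z-1)^i\pmod E$, Lemma \ref{lem:orbit} yields
\[ \bar y_i=c^{-i}\sum_{l=0}^i(-1)^{i-l}\binom il L(e^{lcz})
=L\Bigl(\Bigl(\frac{e^{cz}-1}{c}\Bigr)^i\Bigr)\equiv L(z^i)\pmod p, \]
which is \eqref{eq:falling}.

Now work modulo $p$. The polynomials $Q_i=\prod_{h=0}^{i-1}\bigl(Y-\frac{\epsilon^h-1}{\epsilon-1}\bigr)$ are monic of degree $i$ over $\fp[\epsilon]$, so we can write
\begin{equation}\label{eq:expand}
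Y^{p^s}=\sum_i\gamma_iQ_i(Y),\qquad\gamma_i\in\fp[\epsilon].
\end{equation}
Substituting $Y=(Z-1)/\eta$ turns this into $(Z^{p^s}-1)/\eta^{p^s}=\sum\gamma_i\eta^{-i}P_i(Z)$. Therefore $\partial_s(x)=\sum\gamma_iy_i\in\bgm_\rinf$. Modulo $u$ we have $\epsilon=1$ and $Q_i=(Y)_i$. So by \eqref{eq:falling} and \eqref{eq:expand}, the class of $\partial_s(x)$ is $(-\bth)^{p^s}\bar x=-\bth^{p^s}\bar x$.
\end{proof}

\subsection{Passing to the limit}
Let $e_1,\dots,e_d$ be a basis of $\bgm$. The $\varphi(e_j)$ form a $k[[u^p]]$-basis of $\varphi(\bgm)$, a $k[[u]]$-basis of $\bgm^*$, and a $k((u))$-basis of $\bgm[1/u]$. Hence
\begin{equation}\label{eq:decomp}
\bgm^*=\bigoplus_{i=0}^{p-1}u^i\varphi(\bgm),\qquad
\bgm[1/u]=\bigoplus_{n\in\Z/p}u^{-n}\varphi(\bgm[1/u]).
\end{equation}
Call the elements of $u^{-n}\varphi(\bgm[1/u])$ \emph{homogeneous of degree $n$}.

\begin{prop}\label{prop:grading}
Let $x\in\bgm$.
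\begin{enumerate}
\item The homogeneous components of $x$ lie in $\bgm$.
\item If $x$ is homogeneous of degree $n$, then $(\bth-n)^{p^s}\bar x=0$ for $s\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\partial$ be the additive operator on $\bgm[1/u]$ that multiplies elements of degree $n$ by $n$. We claim that
\begin{equation}\label{eq:limit}
\partial(x)=-\lim_{s\to\infty}\partial_s(x)\qquad\text{for all }x\in\bgm[1/u].
\end{equation}
By additivity we may take $x=u^{-n}\varphi(y)$ with $n\in\Z$ and $y\in\bgm$. Write $\eta_s=\eta^{p^s}$. Then $\tau_{p^s}(u)=(1+\eta_s)u$ and $\tau_{p^s}(\varphi(y))=\varphi(y)+\eta_s^p\varphi(\partial_s(y))$, so
\[ \partial_s(x)=\frac{(1+\eta_s)^{-n}-1}{\eta_s}\,x+\eta_s^{p-1}(1+\eta_s)^{-n}u^{-n}\varphi(\partial_s(y)). \]
As $\eta_s\to0$, the first term tends to $-nx$. The second tends to $0$, because $\partial_s(y)\in\bgm_\rinf$ for every $s$ by Proposition \ref{prop:quotients}. This proves \eqref{eq:limit}.

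The lattice $\bgm_\rinf$ is closed, so \eqref{eq:limit} and Proposition \ref{prop:quotients} give $\partial(\bgm)\subset\bgm_\rinf\cap\bgm[1/u]=\bgm$. The projection onto degree $n$ is $1-(\partial-n)^{p-1}$, whence (1). In the situation of (2), reducing \eqref{eq:limit} modulo $u$ gives $n\bar x=\bth^{p^s}\bar x$ for $s\gg0$; and $\bth^{p^s}-n=(\bth-n)^{p^s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By \eqref{eq:decomp} and Proposition \ref{prop:grading}(1),
\[ \bgm\cap u^{-n}\bgm^*=\bigoplus_{i=0}^{p-1}\bigl(\bgm\cap u^{-(n-i)}\varphi(\bgm)\bigr). \]
Hence $\Fil_n\bgm_\HT=\sum_{i=0}^{p-1}N_{n-i}$. Let $H_m\subset\bgm_\HT$ be the generalized eigenspace of $\bth$ for the eigenvalue $m \bmod p$. Proposition \ref{prop:grading}(2) says that $N_m\subset H_m$. So the sum is direct, and $N_{n-i}=H_{n-i}\cap\Fil_n\bgm_\HT$ for $0\le i<p$. Theorem \ref{thm:one}(3), and this last equality for the pair $(n-1,p-1)$, give
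\[ (\bth-n)N_n\subset H_n\cap\Fil_{n-1}\bgm_\HT=N_{n-p}. \qedhere \]
\end{proof}

\section{Torsion bounds and shape of Frobenius}\label{sec:app}

In this section $K$ is still unramified and $T$ is crystalline. Only linear algebra remains.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
(1) Put $F=\Fil_n\gm_\HT$ and $G=\gr_n\gm_\HT$; by \eqref{eq:graded}, $G\simeq\gr^n\gm_\dR$. By Theorem \ref{thm:one}, $\Theta$ acts on the free module $F$ with characteristic polynomial $\prod_{r_j\le n}(Y-r_j)$, and on its quotient $G$ as the scalar $n$. So $\dim_kG/pG$ is at most the multiplicity of $n$ as a root of this polynomial modulo $p$, which is $\alpha(n)$. In particular, $G=0$ if $\alpha(n)=0$. By \eqref{eq:rational} the rank of $G$ is $\alpha(n)-\alpha(n-p)$, so its torsion is generated by $\alpha(n-p)$ elements.

By \eqref{eq:range}, $G=0$ for $n\notin[0,r_d]$, and for $n=r_d$ it embeds in the free module $\gm_\dR$. Let $0\le n<r_d$. An element of $F$ with torsion image in $G$ lies in $\Fil_{n-1}\gm_\HT[1/p]$, so by \eqref{eq:rational} it is killed by $\Theta(\Theta-1)\cdots(\Theta-n+1)$. This operator acts on $G$ as $n!$.

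(2) By \eqref{eq:graded} the $b_j$ are also the jumps of $\Fil_\bullet\bgm_\HT$, and they lie in $[0,r_d]$ by \eqref{eq:range}. The characteristic polynomial of $\bth$ is $\prod(Y-b_j)$ by Theorem \ref{thm:one}(3), and it is the reduction of $\prod(Y-r_j)$ by Theorem \ref{thm:one}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By Theorem \ref{thm:p}, $N_n$ maps onto $\gr_n\bgm_\HT$. So we can choose $e_1,\dots,e_d\in\bgm$ such that each $f_j=u^{-b_j}\varphi(e_j)$ lies in $\bgm$, and the classes of the $f_j$ in $\gr_{b_j}\bgm_\HT$ form a basis of $\bigoplus_n\gr_n\bgm_\HT$. By \eqref{eq:graded}, the classes of the $\varphi(e_j)$ then form a basis of $\bigoplus_n\gr^n\bgm_\dR$. By Nakayama's lemma, $(f_j)$ is a basis of $\bgm$, and $(\varphi(e_j))$ is a basis of $\bgm^*\simeq k[[u]]\otimes_{\varphi,k[[u]]}\bgm$. The latter implies that $(e_j)$ is a basis of $\bgm$.

Write $(f_j)=(e_j)X$ with $X\in\GL_d(k[[u]])$. The matrix of $\varphi$ in the basis $(e_j)$ is $X\diag(u^{b_j})$. In any other basis $(e_j)S$ it is $S^{-1}X\diag(u^{b_j})\varphi(S)$, and $\varphi(S)\in\GL_d(k[[u^p]])$.
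\end{proof}

\end{document}
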